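\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{On independence of $\kappa$- and $\psi$-monomials modulo the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arcara and Lee that the $\kappa$- and
$\psi$-classes on $\Mbar_{g,n}$ satisfy no relation of degree at most $[g/3]$
modulo tautological boundary classes. The necessary non-vanishing of $\kappa_l$
is deduced from positivity. Neither Gromov--Witten theory nor homological
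stability is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tautological rings}
We work over $\mathbb{C}$, with rational coefficients. The moduli stack
$\Mbar_{g,n}$ of stable curves carries the cotangent classes $\psi_i$, the
Chern classes $\lambda_i$ of the Hodge bundle $\EE$, and the classes
$\kappa_l=\pi_*(\psi_{n+1}^{l+1})$, where $\pi$ forgets the point $n+1$. In
particular $\kappa_0=2g-2+n$.

Each stable graph $\Gamma$ has a gluing morphism
$\xi_\Gamma\colon\prod_v\Mbar_{g(v),n(v)}\to\Mbar_{g,n}$. The tautological
ring $R^*(\Mbar_{g,n})$ is spanned by the classes $\xi_{\Gamma*}\alpha$, with
$\alpha$ a monomial in the $\kappa$- and $\psi$-classes of the factors
\cite[Appendix~A]{GP}. Those for which $\Gamma$ has at least one edge span the
ideal $R^*(\partial\Mbar_{g,n})$ of \emph{boundary classes}. The quotient
\[
 Q^*_{g,n}:=R^*(\Mbar_{g,n})/R^*(\partial\Mbar_{g,n})
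\]
is therefore spanned by monomials in $\kappa$'s and $\psi$'s. These rings can
be formed in Chow or in cohomology. We use cohomology; this covers both cases,
since a relation in Chow gives one in cohomology.

\subsection{Main result}
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Arcara--Lee \cite{AL}]\label{t:1}
For all $n$ and all $k\le[g/3]$, the monomials of degree $k$ in
$\kappa_1,\kappa_2,\ldots,\psi_1,\ldots,\psi_n$ are linearly independent in
$Q^k_{g,n}$.
\end{theorem}

\subsection{Motivation: Faber's conjecture and earlier proofs}
Faber \cite{Fa} predicted that the $\kappa$-classes on $\cM_g$ have no
relations up to degree $[g/3]$. Theorem~\ref{t:1} is the analogue for
$Q^*_{g,n}$, and we know of two earlier ways to obtain it.

The proof in \cite{AL} is an induction on $(g,n)$ which treats $n=0$, $n=1$ and
$n\ge2$ separately. It rests on three outside results. The first says that
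Lee's graph operators $\mathfrak r_l$ preserve tautological relations
\cite{Le}. The second is Faber's theorem $\kappa_{g-2}\neq0$, obtained from the
Witten--Kontsevich theorem or by virtual localization \cite{Fa,FP}. The third
is the two-point case of Faber's intersection number conjecture \cite{GJV}.

The other way is topological. Miller \cite{Mi} and Morita \cite{Mo} proved
independence in large genus, by an argument recently shortened by Aumonier
\cite{Au}, and Looijenga \cite{Lo} added the marked points. To reach degree
$[g/3]$ one then needs Harer's stability theorem in the improved range of
Boldsen and Randal-Williams \cite{Bo,RW}. This way yields the stronger
conclusion of independence in $H^*(\cM_{g,n})$, which we do not reprove.

None of these results is used below. One restriction to a boundary divisor
replaces the graph operators and the case distinctions that come with them. An
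inequality replaces the two intersection number theorems, and the only
integrals to be evaluated are in genus $0$.

\subsection{Standard tools}
The following general facts will be used.

\smallskip\noindent
\textbf{(A) Gluing} \cite[Appendix~A]{GP}.
Let $\xi\colon\Mbar_{g_1,n_1+1}\times\Mbar_{g_2,n_2+1}\to\Mbar_{g,n}$ glue the
points $p$ and $q$. Then $\xi^*\kappa_l=\kappa_l\otimes1+1\otimes\kappa_l$,
and $\psi_i$ pulls back to $\psi_i$ on the factor containing $i$. By the excess
intersection formula, the pull-back of a boundary class lies in the ideal of
$R^*(\Mbar_{g_1,n_1+1})\otimes R^*(\Mbar_{g_2,n_2+1})$ generated by the
boundary classes of the two factors and by $\psi_p\otimes1+1\otimes\psi_q$.
Indeed, each graph in that formula either has an edge other than $pq$, or has
$pq$ as its only edge and carries the excess factor $-\psi_p-\psi_q$.

\smallskip\noindent
\textbf{(B) Forgetting a point} \cite[Chapter~XVII]{ACG}.
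If $\pi$ forgets the point $j$, then $\kappa_l=\pi^*\kappa_l+\psi_j^l$, and
$\psi_j\psi_i=\psi_j\,\pi^*\psi_i$ for $i\neq j$. In genus $0$,
$\int_{\Mbar_{0,N}}\psi_i^{N-3}=\int_{\Mbar_{0,N}}\kappa_{N-3}=1$.

\smallskip\noindent
\textbf{(C) Mumford's formulas} \cite[\S5]{Mu}, \cite[Chapter~XVII]{ACG}.
One has $c(\EE)c(\EE^\vee)=1$ and, for odd $d$,
\begin{equation}\label{e:grr}
 \frac{(d+1)!}{B_{d+1}}\,\ch_d(\EE)
 =\kappa_d-\sum_i\psi_i^d
 +\frac12\,\iota_*\sum_{a+b=d-1}(-1)^a\psi_p^a\psi_q^b .
\end{equation}
Here $B_{d+1}\neq0$ is a Bernoulli number, and the source of $\iota$
parametrizes curves with a chosen node and an ordering $(p,q)$ of its branches.
The first formula gives $\lambda_g^2=0$ for $g>0$ and, by Newton's identities,
$\lambda_g\lambda_{g-1}=(-1)^{g-1}(2g-1)!\,\ch_{2g-1}(\EE)$.

\smallskip\noindent
\textbf{(D) Positivity.}
For $g\ge2$, the class $\psi_1$ on $\Mbar_{g,1}$ is nef and big; see
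\cite[Theorem~0.4]{Ke}. The bundle $\EE$ is nef. For a generically smooth
family over a curve this is Fujita's theorem \cite{Fu}. For any other family
over a curve, $\EE$ is, after a finite base change, an extension of a trivial
bundle by the Hodge bundles of the normalized components; compare
\cite[Proposition~4.4]{LX}. Finally, a product of nef divisors has non-negative
degree on an effective cycle \cite[\S1.4]{La}.

\begin{remarks*}
(i) Two ideas are retained from \cite{AL}: placing a factor of degree $k_1$ on
a component of genus $3k_1$ in Section~\ref{s:split}, and the push-forwards of
Section~\ref{s:rest}.

(ii) The use of the additivity of $\kappa$-classes under gluing to detect
products goes back to \cite{Mi,Mo}.
\end{remarks*}

\section{The Proof}

The theorem will be reduced, by induction on $k$, to the non-vanishing of a
single $\kappa$-class. We establish this first.

\begin{proposition}\label{p:1}
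If $0\le l\le g-2$, then $\kappa_l\neq0$ in $Q^l_{g,0}$.
\end{proposition}

\begin{proof}
Following Faber \cite{Fa}, put $\epsilon=\lambda_g\lambda_{g-1}$. This class
annihilates boundary classes. Indeed, on $\Mbar_{g-1,2}$ the bundle $\EE$ has a
trivial quotient, and on $\Mbar_{h,1}\times\Mbar_{g-h,1}$ each term of
$\epsilon$ contains $\lambda_h^2$ or $\lambda_{g-h}^2$. So it suffices to show,
for an ample class $L$ on $\Mbar_g$, that
\[
 I_l:=\int_{\Mbar_g}\kappa_l\,L^{g-2-l}\,\epsilon>0 .
\]

\smallskip\noindent
\emph{Step 1: $\epsilon$ is non-negative.}
Let $\PP(\EE)$ be the bundle of rank one quotients of $\EE$. The class
$\zeta=c_1(\mathcal O(1))$ is nef, and $\zeta^{g-1+j}$ pushes forward to
$[c(\EE^\vee)^{-1}]_j=\lambda_j$. Hence, if $Z$ is a subvariety of $\Mbar_g$ or
$\Mbar_{g,1}$ and $\beta$ is a product of nef divisors, then
\begin{equation}\label{e:pos}
 \int_Z\beta\,\epsilon
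 =\int_{\PP(\EE|_Z)\times_Z\PP(\EE|_Z)}\beta\,\zeta_1^{2g-1}\zeta_2^{2g-2}\ge0 .
\end{equation}

\smallskip\noindent
\emph{Step 2: $\epsilon$ has non-zero degree on the hyperelliptic locus
$\Hbar_g$.}
Put $N=2g+2$ and $d=2g-1=N-3$. Let $\cA$ be the stack of admissible double
covers of stable $N$-pointed rational curves, branched at the markings. It has
a source map to $\Mbar_{g,N}$ and a target map $t\colon\cA\to\Mbar_{0,N}$, and
it is generically finite over both $\Hbar_g$ and $\Mbar_{0,N}$. By (C), we must
show that the right side of \eqref{e:grr} has non-zero integral over $\cA$. We
compute this integral divided by $\deg t$.

The log canonical bundle of the cover is pulled back from the target, and the
cotangent line at a branch point is the square of the one above it. So
$\kappa_d=2\,t^*\kappa_d$ and $\psi_i=\frac12t^*\psi_i$ on $\cA$, and the first
two terms of \eqref{e:grr} give $2-2^{-d}N$.

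A node of the target with ordered branches determines the set $S$ of markings
on its first side, where $2\le|S|\le N-2$. On the corresponding divisor
$\Mbar_{0,|S|+1}\times\Mbar_{0,N-|S|+1}$, the sum $\sum(-1)^a\psi_p^a\psi_q^b$
has integral $(-1)^{|S|}$, since only $a=|S|-2$ contributes. If $|S|$ is even,
two nodes lie over the given one, each with the same smoothing parameter and
cotangent lines as below. They contribute $2$. If $|S|$ is odd, one node lies
over it, and its smoothing parameter and cotangent lines are square roots of
those below. It contributes $-\frac12\cdot2^{-(d-1)}=-2^{-d}$. There are
$2^{N-1}-2$ even and $2^{N-1}-2N$ odd sets $S$, so the total is
\[
 2-2^{-d}N+\tfrac12\bigl(2\,(2^{N-1}-2)-2^{-d}(2^{N-1}-2N)\bigr)
 =2^{N-1}-2\neq0 .
\]

\smallskip\noindent
\emph{Step 3: $I_l>0$.}
The locus $\Hbar_g$ has codimension $g-2$, so it is a component of a proper
intersection of $g-2$ divisors in $|mL|$ for $m\gg0$. Thus $L^{g-2}$ is a
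positive multiple of $[\Hbar_g]$ plus an effective cycle, and Steps 1 and 2
give $I_0=(2g-2)\int L^{g-2}\epsilon>0$.

Let $\pi\colon\Mbar_{g,1}\to\Mbar_g$ be the universal curve. As $\psi_1$ is
big, Kodaira's lemma \cite[\S2.2]{La} gives $\psi_1=c\,\pi^*L+D$ with $c>0$
rational and $D$ an effective $\mathbb{Q}$-divisor. For $1\le l\le g-2$,
\eqref{e:pos} now yields
\[
 I_l=\int_{\Mbar_{g,1}}\psi_1^{l+1}(\pi^*L)^{g-2-l}\epsilon
 =c\,I_{l-1}+\int_D\psi_1^{l}(\pi^*L)^{g-2-l}\epsilon\ \ge\ c\,I_{l-1}.
\]
Hence $I_l\ge c^lI_0>0$.
\end{proof}

\begin{remarks*}
(i) Proposition~\ref{p:1} corresponds to \cite[Proposition~1]{AL}, which is
derived there from \cite{Fa} and \cite{GJV}.

(ii) Step 2 is not new, and is included to keep the proof self-contained. The
integral was evaluated on the space of hyperelliptic curves in \cite[\S4]{FP}.
Since $\deg t=\frac12$, our total gives
$\int_{\Hbar_g}\epsilon=\frac{(2^{2g}-1)|B_{2g}|}{2g\,(2g+2)!}$, in agreement
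with \cite[Corollary~2]{FP}.

(iii) The device of writing $\lambda$-classes as push-forwards of powers of a
nef divisor is taken from \cite{Lor}. We know of no earlier reference for the
deduction in Step 3.
\end{remarks*}

We now prove Theorem~\ref{t:1} by induction on $k$, for all $g\ge3k$ and all
$n$ at once. The case $k=0$ holds because boundary classes have positive
degree. Let $k\ge1$, and let $F$ be a homogeneous polynomial of degree $k$ in
$\kappa_1,\kappa_2,\ldots,\psi_1,\ldots,\psi_n$ which vanishes in $Q^k_{g,n}$.
Say that a monomial \emph{splits} if it is a product $m_1m_2$ of monomials of
positive degree such that no $\psi_i$ divides both. In degree $k$, the
monomials that do not split are $\kappa_k,\psi_1^k,\ldots,\psi_n^k$.

\subsection{Case of a split monomial}\label{s:split}
Let $m=m_1m_2$ be a splitting, with degrees $k_1+k_2=k$. Put $g_1=3k_1$ and
$g_2=g-g_1\ge3k_2$. Consider the gluing morphism $\xi$ of (A) for which the
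marking $i$ lies on the first factor exactly when $\psi_i$ divides $m_1$. By
(A), it induces a ring homomorphism
\[
 \xi^*\colon Q^*_{g,n}\longrightarrow
 \bigl(Q^*_{g_1,n_1+1}/(\psi_p)\bigr)\otimes
 \bigl(Q^*_{g_2,n_2+1}/(\psi_q)\bigr).
\]
By induction, the monomials of degree $k_a$ form a basis of
$Q^{k_a}_{g_a,n_a+1}$ for $a=1,2$. So in bidegree $(k_1,k_2)$ the target has a
basis consisting of the tensor products of monomials not involving $\psi_p$ or
$\psi_q$.

Expand $\xi^*F$ using $\xi^*\kappa_l=\kappa_l\otimes1+1\otimes\kappa_l$. The
basis element $m_1\otimes m_2$ can arise only from the monomial $m_1m_2$, and
it arises from it with positive multiplicity. Since $\xi^*F=0$, the coefficient
of $m$ in $F$ is zero.

\subsection{Case of $\kappa_k$ and $\psi_i^k$}\label{s:rest}
We are left with $F=a\kappa_k+\sum_ib_i\psi_i^k$. Note that $g\ge3k\ge k+2$.
Keeping $g$ and $k$ fixed, we show by induction on $n$ that every relation of
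this form is trivial. For $n=0$ this is Proposition~\ref{p:1}.

Let $n\ge1$, and let $\pi$ forget the point $j$. If $x=\xi_{\Gamma*}\alpha$ is
a boundary class, then so is $\pi_*(\psi_jx)$, and for $n=1$ so is $\pi_*x$.
This is clear if $\Gamma$ remains stable without the leg $j$. Otherwise $j$
lies on a factor $\Mbar_{0,3}$, so $\psi_jx=0$; and if $n=1$, two edges meet
that vertex, so an edge remains after it is contracted.

Put $e=2g-3+n>0$. By (B),
\[
 0=\pi_*(\psi_jF)=\bigl((e+1)a+b_j\bigr)\kappa_k+e\sum_{i\neq j}b_i\psi_i^k
 \qquad\text{in }Q^k_{g,n-1}.
\]
By induction, $(e+1)a+b_j=0$ and $b_i=0$ for $i\ne j$. If $n\ge2$, two choices
of $j$ show that all $b_i$ vanish, and then $a=0$. If $n=1$, we also have
$0=\pi_*F=(a+b_1)\kappa_{k-1}$ in $Q^{k-1}_{g,0}$. Proposition~\ref{p:1} gives
$a+b_1=0$, so $ea=0$ and $a=b_1=0$. Thus $F=0$, and Theorem~\ref{t:1}
follows. \qed

\end{document}
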